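\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\theenumi}{\roman{enumi}}

\def\KK{{\mathbb K}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Cl{\operatorname{Cl}}
\def\Eff{\operatorname{Eff}}
\def\Nef{\operatorname{Nef}}

\begin{document}

\title{On finite generation of Cox rings of K3-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Artebani, Hausen and
Laface that, for a K3-surface, finite generation of the Cox ring is
equivalent to rational polyhedrality of the effective cone.
The proof attaches two disjoint divisors to each extremal ray of the
nef cone. It needs no theorem on base point freeness of nef divisors
and works in any characteristic.
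\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a K3-surface over an algebraically closed field $\KK$, that
is, a smooth projective surface with trivial canonical class and
$H^1(X,\mathcal{O}_X)=0$. The sections of all line bundles on $X$
together form its Cox ring
$$
\mathcal{R}(X) \ = \ \bigoplus_{[D] \in \Cl(X)} H^0(X,\mathcal{O}_X(D)).
$$
The degrees occurring in this ring generate the effective cone
$\Eff(X) \subseteq \Cl_\QQ(X)$. For $\KK=\CC$, the following result is
due to Artebani, Hausen and Laface~\cite[Thm.~2.7]{AHL} and,
independently, to McKernan~\cite{McK}. The aim of this note is a
simpler proof, see Theorem~\ref{main}.

\begin{introthm}
Let $X$ be a K3-surface. Then $\mathcal{R}(X)$ is a finitely generated
algebra precisely when $\Eff(X)$ is a rational polyhedral cone.
\end{introthm}

The earlier proofs known to us have two stages. First, one shows that
every nef divisor has a base point free multiple, for which the results
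of Mayer~\cite{Ma} and Saint-Donat~\cite{SD} are available. Then one
applies a theorem on products of sections. In~\cite{AHL}, this is the
finite generation of multisection rings of semiample divisors, taken
from Hu and Keel~\cite{HK}. Ottem~\cite[Thm.~2.3]{Ot} uses Green's
duality theorem for Koszul cohomology instead. Artebani, Correa Deisler
and Laface~\cite[Sec.~2]{ACL} use Koszul complexes on three sections,
together with the classification of the nef divisors having base points
or nonzero $h^1$. They also obtain explicit degree bounds, which we do
not pursue.

We do without the first stage, and reduce the second one to a single
short exact sequence. In Section~\ref{sec:nef}, we find on every
rational boundary ray of the nef cone an effective divisor $G$, together
with an effective divisor $Z \ne 0$, such that
$$
G \cap Z \ = \ \emptyset,
\qquad\qquad
G - Z \text{ is nef}.
$$
This takes one dimension count, which treats the rays with $G^2>0$ and
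those with $G^2=0$ alike. Neither Bertini's theorem nor Zariski's
theorem on finite base loci is needed, nor any information on
$(-2)$-curves or elliptic fibrations. In Section~\ref{sec:gen}, we show
that the equation of an irreducible curve $D$ lies in the ideal
generated by the equations of $G$ and $Z$ as soon as $D-3G$ is nef.
For a polyhedral cone of dimension at least two, this leaves only
finitely many degrees. We quote only general textbook facts, and we
include the short proof of the one vanishing statement that we use.

Several ingredients come from earlier work. The exact sequence of two
disjoint divisors is a standard tool for Cox rings, see~\cite{LV}
and~\cite[Lemma~3.3]{AHL}. Covering almost all nef classes by translates
of the nef cone and arguing by induction on the degree is the scheme
of~\cite{Ot}. Disjoint curves and cycles orthogonal to a nef class
appear in~\cite{AGL} for rational elliptic surfaces, and a criterion in
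terms of disjoint curves for Picard number two is derived from the
Hu--Keel theorem in~\cite[Cor.~1.5]{LU}. Taking the componentwise
minimum of two divisors is the device behind Artin's fundamental
cycle~\cite{Ar} and Bauer's proof of the Zariski
decomposition~\cite{Ba}. Excluding fixed components by Riemann--Roch is
classical, see~\cite{SD} and~\cite[Chap.~2]{Hu}. What we add is the
direct construction of the pairs $(G,Z)$ and the observation that they
suffice for finite generation.

\section{Nef divisors on K3-surfaces}
\label{sec:nef}

The goal of this section is Proposition~\ref{pairs}, which provides the
pairs of disjoint divisors. We begin with the notation and the
background.

Throughout, $X$ is a K3-surface and $H$ is an ample divisor on $X$.
By a \emph{curve} we mean a prime divisor, and a divisor is \emph{nef}
if it meets every curve non-negatively. We write $D \ge 0$ if $D$ is
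effective, $D>0$ if moreover $D \ne 0$, and $\sim$ for linear
equivalence. The following general facts will be used,
see~\cite[Sec.~V.1]{Ha} and~\cite[Secs.~1.1, 1.4]{La}.
\begin{itemize}
\item
Serre duality and Riemann--Roch: every divisor $D$ satisfies
$h^i(D) = h^{2-i}(-D)$ and $h^0(D)-h^1(D)+h^2(D) = 2 + D^2/2$.
\item
The Hodge index theorem: if $L,V$ are $\QQ$-divisors with $L^2>0$ and
$L \cdot V=0$, then $V^2<0$ holds unless $V$ is numerically trivial.
\item
Any two nef divisors have non-negative intersection number.
\item
The divisors modulo numerical equivalence form a lattice of finite
rank, the Picard number $\varrho(X)$.
\end{itemize}
If $D \not\sim 0$ and $H \cdot D \ge 0$, then $h^0(-D)=0$, and thus
\begin{equation}
\label{rr}
h^0(D) \ = \ 2 + \frac{D^2}{2} + h^1(D).
\end{equation}
This applies to every $D>0$ and to every nef $D \not\sim 0$. It also
shows that a numerically trivial divisor is principal, since otherwise
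it would be equivalent to a divisor $D>0$ with $H \cdot D=0$. Hence
$\Cl(X)$ is a lattice of rank $\varrho(X)$ with nondegenerate
intersection form.

\begin{proposition}
\label{pairs}
Let $A \not\sim 0$ be a nef divisor on $X$ with $A \cdot C = 0$ for some
curve $C$. Then there are divisors $G,Z>0$ with disjoint supports such
that $G \sim mA$ holds for some integer $m>0$ and $G-Z$ is nef.
\end{proposition}

We need two well known lemmas, both of which will be used again in the
next section. The second one is the Kodaira--Ramanujam vanishing theorem
for $X$. Its proof is Ramanujam's connectedness argument, see~\cite{Ra}
and~\cite[Chap.~2]{Hu}.

\begin{lemma}
\label{member}
Let $A \not\sim 0$ be nef and let $C$ be a curve with $A \cdot C=0$.
Then $C$ is a component of some member of $|A|$.
\end{lemma}

\begin{proof}
By~\eqref{rr}, we have $h^0(A) \ge 2$. So some member of $|A|$ passes
through a given point of $C$. Because of $A \cdot C=0$, this member
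contains $C$.
\end{proof}

\begin{lemma}
\label{vanishing}
If $L$ is a nef divisor on $X$ with $L^2>0$, then $h^1(L)=0$.
\end{lemma}

\begin{proof}
By~\eqref{rr}, we may assume $L>0$. Given a divisor $0<P<L$, write
$P=tL+V$ with $L \cdot V=0$. As $L$ is nef, we have $0 \le t \le 1$, and
the Hodge index theorem gives
$$
P \cdot (L-P) \ = \ t(1-t)L^2 - V^2 \ > \ 0.
$$
Indeed, equality would make $P$ or $L-P$ numerically trivial. Thus,
$L-P$ has a component $C$ with $P \cdot C>0$. In the exact sequence
$$
H^0(C,\mathcal{O}_C(-P)) \ \to \ H^1(X,\mathcal{O}_X(-P-C))
\ \to \ H^1(X,\mathcal{O}_X(-P))
$$
the first term vanishes, and so $h^1(-P)=0$ implies $h^1(-P-C)=0$.
If $P$ is a curve, then $h^1(-P)=0$ follows from $h^0(\mathcal{O}_P)=1$
and $h^1(\mathcal{O}_X)=0$. Starting from a component of $L$ and adding
one curve at a time, we reach $h^1(L)=h^1(-L)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pairs}]
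By Lemma~\ref{member}, we have $A \sim Z+B$ with $Z>0$ and $B \ge 0$,
where $A$ is orthogonal to each component of $Z$ and meets each
component of $B$ positively. The divisor
$$
mA - Z \ \sim \ (m-1)A + B
$$
can be negative only on components of $B$, and hence is nef for all
large $m$. Fix such an $m>0$ which in addition satisfies
\begin{equation}
\label{choice}
m^2A^2 + F^2 \ \ne \ 0
\qquad
\text{for all divisors } 0 < F \le Z \text{ with } F^2<0.
\end{equation}
This is possible, because each of these finitely many $F$ excludes at
most one $m$.

Choose $G \in |mA|$ such that every component of $Z$ occurs in $G$ with
the least multiplicity possible in $|mA|$. This just means to avoid
finitely many proper linear subspaces. Then $G>0$, and $G-Z$ is nef.
Let $F$ be the componentwise minimum of $G$ and $Z$. Since
$G \cdot Z=0$ holds, it suffices to show $F=0$.

Observe that the divisor
$$
G - F \ = \ (G-Z) + (Z-F)
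$$
is nef. Indeed, it is effective, and its components do not occur in
$Z-F \ge 0$, so they meet both summands non-negatively. Moreover, we have
$$
h^0(G-F) \ = \ h^0(G),
\qquad\qquad
h^0(F) \ = \ 1.
$$
The first equation holds because every member of $|G|$ contains $F$.
For the second one, take $F' \in |F|$. Comparing the multiplicities of
$G-F+F' \in |G|$ with those of $G$ gives $F' \ge F$, and thus $F'=F$.

Suppose $F>0$. Then $h^0(F)=1$ and~\eqref{rr} imply $F^2<0$. As
$G \cdot F=0$, the nef divisor $G-F$ has self-intersection $G^2+F^2$.
This number is nonzero by~\eqref{choice}, and therefore positive. Now
Lemma~\ref{vanishing} and~\eqref{rr} lead to the contradiction
\[
h^0(G-F) \ = \ 2 + \frac{G^2+F^2}{2} \ < \ 2 + \frac{G^2}{2}
\ \le \ h^0(G).
\qedhere
\]
\end{proof}

\section{Generators of the Cox ring}
\label{sec:gen}

We now use the pairs $(G,Z)$ to prove the theorem of the introduction.
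Recall that the ring structure of $\mathcal{R}(X)$ is defined by
choosing a group of divisors mapping isomorphically onto $\Cl(X)$ and
multiplying sections as rational functions. For a divisor $D$, let $R_D$
be the homogeneous component of $\mathcal{R}(X)$ of degree $[D]$.
For $D \ge 0$, let $s_D \in R_D$ be a section with zero divisor $D$.
Up to nonzero scalars, every nonzero homogeneous element is of this
form, and $s_{D+D'} = s_Ds_{D'}$ holds. A cone in $\Cl_\QQ(X)$ is
\emph{polyhedral} if it is generated by finitely many vectors.

\begin{theorem}
\label{main}
Let $X$ be a K3-surface over an algebraically closed field $\KK$.
Then the following two conditions are equivalent.
\begin{enumerate}
\item
The $\KK$-algebra $\mathcal{R}(X)$ is finitely generated.
\item
The cone $\Eff(X) \subseteq \Cl_\QQ(X)$ generated by the effective
divisors is polyhedral.
\end{enumerate}
\end{theorem}

\begin{lemma}
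\label{reduce}
Let $G,Z>0$ have disjoint supports, and let $D$ be a curve. Assume that
$G$, $G-Z$ and $D-3G$ are nef. Then
$0 < H \cdot Z \le H \cdot G < H \cdot D$, and
$$
R_D \ = \ s_G \, R_{D-G} \ + \ s_Z \, R_{D-Z}.
$$
\end{lemma}

\begin{proof}
The inequalities follow by intersecting $Z$, $G-Z$ and $D-3G$ with $H$.
They show that no member of $|G|$ contains $D$. Hence
Lemma~\ref{member} gives $D \cdot G>0$. Consider
$$
L \ := \ D-G-Z \ = \ G + (G-Z) + (D-3G).
$$
All three summands are nef. Using $G \cdot Z=0$ and
$(D-3G) \cdot G \ge 0$, we obtain
$$
L^2 \ \ge \ L \cdot G \ = \ D \cdot G - G^2
\ \ge \ \frac{2}{3} \, D \cdot G \ > \ 0.
$$
So Lemma~\ref{vanishing} yields $h^1(L)=0$. Since $s_G$ and $s_Z$ have
no common zero, the sequence
$$
0 \ \to \ \mathcal{O}_X(L)
\ \xrightarrow{(s_Z,\,-s_G)} \
\mathcal{O}_X(D-G) \oplus \mathcal{O}_X(D-Z)
\ \xrightarrow{(s_G,\,s_Z)} \
\mathcal{O}_X(D) \ \to \ 0
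$$
is exact. By $h^1(L)=0$, it stays exact on global sections.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If~(i) holds, then $\mathcal{R}(X)$ is generated by finitely many
nonzero homogeneous elements, and their degrees generate $\Eff(X)$.

Assume~(ii). If $\varrho(X)=1$, we may take $H$ to be a generator of
$\Cl(X)$ and embed $X$ in some $\PP^N$ by a multiple $dH$. By Serre's
finiteness theorem~\cite[Chap.~III]{Se}, for any coherent sheaf
$\mathcal{F}$ on $\PP^N$, the module
$\bigoplus_{k \ge 0} H^0(\mathcal{F}(k))$ over $\KK[T_0,\ldots,T_N]$ is
finitely generated. For
$\mathcal{F} = \bigoplus_{j=0}^{d-1} \mathcal{O}_X(jH)$, this module is
$\mathcal{R}(X)$, and~(i) follows.

Now let $\varrho(X) \ge 2$. Decomposing finitely many effective
generators of $\Eff(X)$ into their components, we find curves
$C_1,\ldots,C_n$ whose classes generate $\Eff(X)$. Hence the nef cone is
$$
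\Nef(X) \ = \
\{ w \in \Cl_\QQ(X); \ w \cdot C_j \ge 0 \text{ for } j = 1,\ldots,n \}.
$$
It contains no line, because the $C_j$ span $\Cl_\QQ(X)$. Thus, it is
generated by finitely many extremal rays. Since $\varrho(X) \ge 2$,
none of these rays meets the interior of $\Nef(X)$, so each of them is
orthogonal to some $C_j$. Applying Proposition~\ref{pairs} to a
generator of each ray, we obtain pairs $(G_1,Z_1),\ldots,(G_r,Z_r)$ such
that the classes $[G_i]$ generate $\Nef(X)$. The set
$$
W \ := \ \{[C_1],\ldots,[C_n]\} \ \cup \
\Bigl( \Cl(X) \cap
\Bigl\{ \sum_{i=1}^r a_i [G_i]; \ 0 \le a_i < 3 \Bigr\} \Bigr)
$$
is finite. So the homogeneous components with degrees in $W$ generate a
finitely generated subalgebra $S \subseteq \mathcal{R}(X)$.

We prove $s_D \in S$ for all $D \ge 0$ by induction on $H \cdot D$. The
case $D=0$ is clear. If $D=D'+D''$ with $D',D''>0$, then the induction
hypothesis applies to both summands. It remains to treat a curve $D$
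with $[D] \notin W$. Such a curve differs from all the $C_j$, hence
meets them non-negatively, and thus is nef. Write
$[D]=\sum a_i[G_i]$ with $a_i \ge 0$. As $[D] \notin W$, we have
$a_i \ge 3$ for some $i$, and then $D-3G_i$ is nef. Lemma~\ref{reduce}
gives
$$
s_D \ \in \ s_{G_i} \, R_{D-G_i} \ + \ s_{Z_i} \, R_{D-Z_i},
$$
where each of $G_i$, $Z_i$, $D-G_i$ and $D-Z_i$ has smaller intersection
number with $H$ than $D$ has. By induction, the right hand side lies in
$S$. This shows $S=\mathcal{R}(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACL}
M.~Artebani, C.~Correa Deisler, A.~Laface:
Cox rings of K3 surfaces of Picard number three.
J. Algebra 565 (2021); arXiv:1909.01267.

\bibitem{AGL}
M.~Artebani, A.~Garbagnati, A.~Laface:
Cox rings of extremal rational elliptic surfaces.
Trans. Amer. Math. Soc. 368 (2016); arXiv:1302.4361.

\bibitem{AHL}
M.~Artebani, J.~Hausen, A.~Laface:
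On Cox rings of K3 surfaces.
Compos. Math. 146 (2010); arXiv:0901.0369.

\bibitem{Ar}
M.~Artin:
On isolated rational singularities of surfaces.
Amer. J. Math. 88 (1966), 129--136.

\bibitem{Ba}
T.~Bauer:
A simple proof for the existence of Zariski decompositions on surfaces.
J. Algebraic Geom. 18 (2009), 789--793.

\bibitem{Ha}
R.~Hartshorne:
Algebraic geometry.
Springer, 1977.

\bibitem{HK}
Y.~Hu, S.~Keel:
Mori dream spaces and GIT.
Michigan Math. J. 48 (2000), 331--348.

\bibitem{Hu}
D.~Huybrechts:
Lectures on K3 surfaces.
Cambridge University Press, 2016.

\bibitem{LU}
A.~Laface, L.~Ugaglia:
On blowing up minimal toric surfaces.
arXiv:2403.05942.

\bibitem{LV}
A.~Laface, M.~Velasco:
Picard-graded Betti numbers and the defining ideals of Cox rings.
J. Algebra 322 (2009); arXiv:0707.3251.

\bibitem{La}
R.~Lazarsfeld:
Positivity in algebraic geometry I.
Springer, 2004.

\bibitem{Ma}
A.~Mayer:
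Families of K-3 surfaces.
Nagoya Math. J. 48 (1972), 1--17.

\bibitem{McK}
J.~McKernan:
Mori dream spaces.
Jpn. J. Math. 5 (2010), 127--151.

\bibitem{Ot}
J.~C.~Ottem:
Cox rings of K3 surfaces with Picard number two.
J. Pure Appl. Algebra 217 (2013); arXiv:0909.5121.

\bibitem{Ra}
C.~P.~Ramanujam:
Remarks on the Kodaira vanishing theorem.
J. Indian Math. Soc. 36 (1972), 41--51.

\bibitem{SD}
B.~Saint-Donat:
Projective models of K-3 surfaces.
Amer. J. Math. 96 (1974), 602--639.

\bibitem{Se}
J.-P.~Serre:
Faisceaux alg\'ebriques coh\'erents.
Ann. of Math. 61 (1955), 197--278.

\end{thebibliography}

\end{document}
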